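\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eje}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\M{{\mathcal M}}
\def\V{{\mathcal V}}
\def\eps{\varepsilon}

\title[An exact variational principle for Birkhoff spectra]{An exact variational principle for Birkhoff spectra of countable Markov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hausdorff dimension of level sets of Birkhoff averages for expanding interval maps with countably many full branches. The formula is exact and applies to countably many unbounded potentials at once. Boundary and infinite levels are included, and the potentials need only be continuous with finite first variation. If some other variation is finite the formula holds for the recurrent points. Examples show that neither hypothesis can be dropped. We also prove that the spectrum of one potential is differentiable outside a countable set, and that for the Gauss map this set can be dense in an interval.
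\end{abstract}

\maketitle

\section{Introduction}

For an expanding interval map with finitely many branches, the dimension of the set of points with prescribed Birkhoff averages can be read from the invariant measures having those averages. With infinitely many branches this may fail. A set of times of zero density can carry a positive share of the entropy, of the Lyapunov exponent and of the averages themselves. In this paper we compute that share, and so obtain an exact variational principle for unbounded potentials.

We begin with the maps.

\begin{defi}\label{maps}
Let $\{I_a\}_{a\in\N}$ be closed subintervals of $I=[0,1]$ with disjoint interiors. A \emph{full Markov map} $T$ is given by $C^1$ diffeomorphisms $T_a:I_a\to I$ such that
\begin{enumerate}
\item there are $\xi>1$ and $n_0\in\N$ for which every composition of $n\geq n_0$ branches has derivative at least $\xi^n$ in modulus;
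\item $\sup_a\sup_{y,z\in I_a}|T_a'(y)/T_a'(z)|<\infty$.
\end{enumerate}
\end{defi}

\begin{eje}
The Gauss map $G(y)=1/y \bmod 1$ is a full Markov map. So are the maps of \cite{fjlr}, and the EMR maps of \cite{pw,ij} once they are restricted to the convex hull of their partition.
\end{eje}

The repeller $\Lambda$ is the image of the full shift $(\Sigma,\sigma)$, $\Sigma=\N^\N$, under a coding $\pi$ which is injective off a countable set. We regard potentials and measures as defined on $\Sigma$, and write $\dim_H X$ for $\dim_H\pi(X)$. Put $\psi(x)=\log|T'_{x_1}(\pi x)|$. For an invariant probability measure $\mu$ let $h(\mu)$ be its entropy and $\lambda(\mu)=\int\psi\,d\mu$ its Lyapunov exponent. Denote by $\M$ the set of these measures with $\lambda(\mu)<\infty$, and by $\M_c$ the set of those that use only finitely many symbols.

Let $V_n(\phi)$ be the supremum of the oscillations of $\phi$ on cylinders of length $n$. Our potentials belong to the vector space
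\[
\V:=\{\phi:\Sigma\to\R \text{ continuous}: V_n(\phi)<\infty\text{ for some }n\geq1\}.
\]
No sign, growth rate or decay of variations is imposed. Given a finite or countable family $\Phi=(\phi_i)$ in $\V$ and a vector $\alpha=(\alpha_i)$ with entries in $[-\infty,\infty]$, set
\[
J(\alpha):=\Big\{x\in\Sigma:\lim_{n\to\infty}\tfrac1nS_n\phi_i(x)=\alpha_i\text{ for all }i\Big\},\qquad b(\alpha):=\dim_HJ(\alpha),
\]
where $S_n\phi=\sum_{j=0}^{n-1}\phi\circ\sigma^j$. Call $x$ \emph{recurrent} if for every $k$ some word of length $k$ occurs in $x$ infinitely often. Let $b_r(\alpha)$ be the dimension of the set of recurrent points of $J(\alpha)$. The natural domain of these spectra is the closure $Z$ of $\{\int\Phi\,d\mu:\mu\in\M_c\}$ in the product of copies of $[-\infty,\infty]$; see Remark \ref{outside}. Finally, with $\sup\emptyset=0$, let
\[
F(\alpha):=\sup\Big\{\frac{h(\mu)}{\lambda(\mu)}:\mu\in\M,\ \int\Phi\,d\mu=\alpha\Big\},\qquad
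s_\infty:=\inf\Big\{s:\sum_a|I_a|^s<\infty\Big\}.
\]

For finitely many branches the identity $b=F$ is classical \cite{bs,flw}. Iommi and Jordan \cite[Theorem 1.1]{ij} proved it for EMR maps at the interior levels of one potential in their class $\mathcal R$. Potentials in $\mathcal R$ are negative, satisfy $\sum_{n\geq2}V_n<\infty$ and tend to $-\infty$ as $x_1\to\infty$. Fan, Jordan, Liao and Rams \cite{fjlr} treated countable families with $V_1<\infty$ and $V_n\to0$. They expressed $b(\alpha)$ as a limit of suprema over measures whose integrals only approximate $\alpha$. They asked for a formula without these limits, and obtained one for bounded potentials, namely $b=\max\{s_\infty,F\}$. Reeve \cite{re} proved an approximate formula which allows infinite levels, for potentials bounded on one side, and recovered $b=F$ at the interior levels of one such potential. Jaerisch and Takahasi \cite{jt} extended the approximate formula to maps with neutral periodic points. Rush \cite{ru} extended it to the recurrent sets of maps without full branches (see also \cite{ijt}), and his exact formulas again concern bounded potentials. All of \cite{fjlr,re,jt,ru} assume at least that $V_n(S_n\phi)=o(n)$.

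Our main result gives an exact formula for unbounded families. Let $q=(q_i)$ range over finitely supported real vectors, let $s\in\R$, and put
\begin{gather*}
P(f):=\sup_{\mu\in\M_c}\Big(h(\mu)+\int f\,d\mu\Big),\qquad P(q,s):=P(\langle q,\Phi\rangle-s\psi),\\
D:=\{(q,s):P(q,s)<\infty\},\qquad s_*:=\inf\{s\geq0:(q,s)\in D\text{ for some }q\}.
\end{gather*}
If every $V_1(\phi_i)$ is finite, then $D$ is simply the domain of convergence of
\[
\sum_{a\in\N}e^{\langle q,\Phi(\bar a)\rangle}|I_a|^s,\qquad\text{where }\bar a=aaa\cdots.
\]
For finite $\alpha$, $\mu\in\M$ and $\ell\geq0$ define
\[
\eta_\alpha(\mu,\ell):=\inf_{(q,s)\in D}\Big(s\ell+\int\langle q,\Phi-\alpha\rangle\,d\mu\Big)\in[-\infty,\infty).
\]
If some $V_1(\phi_i)$ is infinite, integrals are taken modulo coboundaries, as explained in Subsection \ref{pressure}. One should think of $\eta_\alpha(\mu,\ell)$ as the entropy of rare large digits which add $\ell$ to the Lyapunov exponent and supply the missing average $\alpha-\int\Phi\,d\mu$. We say that $q$ is \emph{compatible} with $\alpha$ if no product $q_i\alpha_i$ equals $-\infty$, where $0\cdot\infty=0$.

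\begin{teo}\label{main}
Let $T$ be a full Markov map, $\Phi$ a finite or countable family in $\V$, and $\alpha\in Z$.
\begin{enumerate}
\item We have
\begin{equation}\label{legendre}
b_r(\alpha)=\inf\{s\geq0:P(q,s)<\langle q,\alpha\rangle\text{ for some $q$ compatible with }\alpha\}.
\end{equation}
\item If all the $\alpha_i$ are finite, then
\begin{equation}\label{exact}
b_r(\alpha)=\max\Big\{s_*,\ \sup_{\mu\in\M,\ \ell\geq0}\frac{h(\mu)+\eta_\alpha(\mu,\ell)}{\lambda(\mu)+\ell}\Big\},
\end{equation}
and the supremum is attained whenever $b_r(\alpha)>s_*$.
\item We have $b(\alpha)=b_r(\alpha)$ in each of the following cases: every $V_1(\phi_i)$ is finite; some $\phi_i$ with $\alpha_i$ finite is bounded above and tends to $-\infty$ as $x_1\to\infty$; or $b_r(\alpha)\geq s_\infty$.
\end{enumerate}
\end{teo}

For the potentials and levels of \cite{fjlr}, formula \eqref{legendre} is the convex dual of the approximate formula. The principal new statement is \eqref{exact}. The term $\eta_\alpha$ is analogous to the singular part of the rate function in the extension of Sanov's theorem by L\'eonard and Najim \cite{ln}. It cannot be omitted. For instance, the continued fraction normal numbers with Lyapunov exponent $\beta\geq\pi^2/(6\log2)$ form a set of dimension
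\[
\frac12+\frac{\pi^2}{12\beta\log2},
\]
although for $\beta>\pi^2/(6\log 2)$ no invariant measure has these averages. Corollary \ref{small} finds the exact growth rate up to which the formula $\max\{s_\infty,F\}$ survives.

For one potential the correction term disappears and the whole spectrum has a simple description. Write $Z=[\alpha_m,\alpha_M]$ and, with $\inf\emptyset=\infty$,
\[
s_\pm:=\inf\{s\geq0:(q,s)\in D\text{ for some $q$ with }\pm q>0\}.
\]

\begin{teo}\label{single}
Let $\phi\in\V$ and $\alpha\in[\alpha_m,\alpha_M]$.
\begin{enumerate}
\item If $\alpha_m<\alpha<\alpha_M$, then $b_r(\alpha)=F(\alpha)$, and the supremum defining $F(\alpha)$ may be restricted to $\M_c$.
\item If $\alpha$ is a finite endpoint, then $b_r(\alpha)=\max\{s_*,F(\alpha)\}$.
\item If $\alpha=\pm\infty$, then $b_r(\alpha)=\min\{\dim_H\Lambda,s_\pm\}$.
\end{enumerate}
Moreover $b=b_r$ on $[\alpha_m,\alpha_M]$ if $V_1(\phi)<\infty$, or if $\phi$ is bounded above and tends to $-\infty$ as $x_1\to\infty$. In particular this is so for $\phi\in\mathcal R$.
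\end{teo}

It is natural to hope that $b=F$ at the interior levels of every continuous potential. This is false. In Section \ref{examples} we give a potential with $V_2=0$ for which it fails because of non-recurrent points. We also give one which has all the defining properties of $\mathcal R$, except that it is merely continuous, for which even $b_r=F$ fails.

The known results on analyticity of $b$ require a regular behaviour of $\phi$ on the small branches, such as convergence of $\phi/\psi$ \cite{ij,ar} or a polynomial tail \cite{itz}. Our last theorem describes what happens without such assumptions.

\begin{teo}\label{regularity}
\leavevmode
\begin{enumerate}
\item For every $\phi\in\V$, the function $b_r$ is locally Lipschitz on $(\alpha_m,\alpha_M)$ and differentiable outside a countable set.
\item For the Gauss map there is $\phi\in\mathcal R$, depending only on $x_1$ and comparable to $-1-\log x_1$, such that $b$ is non-differentiable on a dense subset of an interval.
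\end{enumerate}
\end{teo}

For the local dimension spectrum of a Gibbs measure, Dungca \cite{du} found an example with infinitely many phase transitions.

Section \ref{thermo} contains the thermodynamic tools. Theorem \ref{main} and the finite levels of Theorem \ref{single} are treated in Section \ref{vp}, and Theorem \ref{regularity} in Section \ref{reg}. Section \ref{examples} contains the examples, and Section \ref{extreme} deals with infinite levels. We do not consider neutral periodic points or maps without full branches.

\section{Symbolic model and thermodynamic formalism}\label{thermo}

\subsection{Symbolic model}
For a word $w=w_1\cdots w_n$ let $|w|=n$, let $[w]$ be its cylinder, and let $I_w=T_{w_1}^{-1}\circ\cdots\circ T_{w_n}^{-1}(I)$. We write $x|n=x_1\cdots x_n$. The \emph{size} of $w$ is
\[
\|w\|:=\sum_{j=1}^n\big(1-\log|I_{w_j}|\big).
\]
By Definition \ref{maps} and the mean value theorem, $\psi(x)+\log|I_{x_1}|$ is bounded, $\lambda\geq\log\xi$ on $\M$, and there is $C_1$ such that
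\begin{equation}\label{size}
C_1^{-1}\|w\|\leq-\log|I_w|\leq C_1\|w\|\qquad\text{for }|w|\geq n_0.
\end{equation}
As $\sum_a|I_a|\leq1$, Jensen's inequality shows that the partition into cylinders of length one has finite entropy for each $\mu\in\M$.

The sets $\{\mu\in\M:\lambda(\mu)\leq L\}$ are weakly compact. Indeed, $\lambda$ is lower semicontinuous. Moreover, by Markov's inequality these measures give mass $1-O(1/R)$ to the compact set $\{x:\|x_j\|\leq2^jR\text{ for all }j\}$.

The following lemma replaces the usual distortion hypotheses. Distortion need not be small compared with the length of a word, but it is always small compared with its size.

\begin{lema}\label{distortion}
Let $f$ be continuous with $V_{k+1}(f)<\infty$, where $k\geq0$, and let $\eps>0$. If $n$ is large enough, then for all words with $|w|=n$ and $|u|=k$, and all $x\in[w]$,
\[
\osc_{[wu]}S_nf\leq\eps\|w\|\qquad\text{and}\qquad\big|S_n\psi(x)+\log|I_w|\big|\leq\eps\|w\|.
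\]
\end{lema}

\begin{proof}
Let $V=V_{k+1}(f)$ and $\omega(v)=\osc_{[v]}f$. The words $v$ with $\omega(v)>\eps$ and $\|v_j\|\leq2^jV/\eps$ for all $j\leq|v|$ form a finitely branching tree. An infinite branch would be a point of discontinuity of $f$, so by K\"onig's lemma the tree is finite. Let $m>k$ exceed the length of all its words. Every $v$ of length $m$ satisfies
\[
\omega(v)\leq\eps+\eps\sum_{j=1}^m2^{-j}\|v_j\|,
\]
because either $\omega(v)\leq\eps$ or $\eps2^{-j}\|v_j\|>V$ for some $j$. Add these inequalities over the subwords of $w$ of length $m$. Each of the remaining $m-1$ terms of $S_nf$ oscillates by at most $V$ on $[wu]$. The total is at most $\eps n+\eps\|w\|+mV$, which is at most $3\eps\|w\|$ for large $n$.

For the second estimate, repeat the argument with $k=0$ and $\omega(v)$ the oscillation of $\log|T'_{v_1}|$ on $I_v$, and use the mean value theorem.
\end{proof}

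\subsection{Pressure and free energy}\label{pressure}
For a word $u$, possibly empty, and $n\geq\max\{|u|,1\}$, let $W_n(u)$ be the set of words of length $n$ which begin with $u$.

\begin{lema}\label{loops}
If $f$ is continuous and $V_{|u|+1}(f)<\infty$, then
\[
\sum_{w\in W_n(u)}\exp\Big(\inf_{[wu]}S_nf\Big)\leq e^{nP(f)}.
\]
\end{lema}

\begin{proof}
Take a finite $W\subset W_n(u)$, and let $A$ be the sum over $W$. Concatenate independent words of $W$, chosen with probabilities proportional to the summands. Every word is then followed by $u$. Averaging the first $n$ shifts of this measure gives $\mu\in\M_c$ with $n(h(\mu)+\int f\,d\mu)\geq\log A$.
\end{proof}

If $V_1(f)<\infty$, the case $n=1$ and Jensen's inequality give the familiar fact \cite{mu} that $P(f)<\infty$ if and only if $\sum_ae^{f(\bar a)}<\infty$. This is the description of $D$ stated in the introduction. In particular $(0,1)\in D$, and $s_\infty=\inf\{s:P(-s\psi)<\infty\}$.

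When $V_1(f)=\infty$, a potential of finite pressure may have no integral with respect to $\mu\in\M$. If $g=f+\gamma\circ\sigma-\gamma$ has an integral in $[-\infty,\infty]$ for some measurable real function $\gamma$, we set $\int f\,d\mu:=\int g\,d\mu$. This does not depend on $\gamma$, and agrees with the usual integral when that exists. Indeed, $(\gamma\circ\sigma^n-\gamma)/n\to0$ in measure, so the Birkhoff limit of $g$ is the limit in measure of $S_nf/n$.

Upper semicontinuity of the free energy has been studied in \cite{ve,iv}. We need a version for potentials which may be neither bounded above nor uniformly continuous.

\begin{prop}\label{free}
Let $f\in\V$ with $P(f)<\infty$. Then $f$ is cohomologous to a function that is bounded above, so that $E_f(\mu):=h(\mu)+\int f\,d\mu\in[-\infty,\infty)$ is defined on $\M$. Moreover $E_f\leq P(f)$, and $E_f$ is upper semicontinuous on $\M$ in the weak topology.
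\end{prop}

\begin{proof}
Take $k\geq1$ with $V_{k+1}(f)<\infty$, and let $f_0(x)=\inf_{[x|k+1]}f$. Then $f-f_0$ is bounded and continuous. Define a matrix indexed by the words of length $k$ by
\[
A(x_1\cdots x_k,\,x_2\cdots x_{k+1})=e^{f_0(x)},
\]
all other entries being zero. Every entry of $A^k$ is positive, and by Lemma \ref{loops} we have $A^n(u,u)\leq e^{nP(f)}$ for $n\geq k$. Fix $u$ and $c>P(f)$. Following Vere-Jones \cite{vj}, put
\[
\gamma(v)=\sum_{n\geq0}e^{-nc}A^n(v,u).
\]
This is positive, and it is finite since $A^k(u,v)A^n(v,u)\leq A^{n+k}(u,u)$. Also $A\gamma\leq e^c\gamma$. For $a\in\N$ let $v'$ consist of the last $k$ symbols of $va$, and let $p(v,a)=A(v,v')\gamma(v')/\gamma(v)$. Then $\sum_ap(v,a)\leq e^c$. The function
\begin{align*}
g(x)&:=f(x)+\log\gamma(x_2\cdots x_{k+1})-\log\gamma(x_1\cdots x_k)\\
&\phantom{:}=\log p(x|k,x_{k+1})+(f-f_0)(x)
\end{align*}
is cohomologous to $f$ and bounded above.

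Now let $\mu\in\M$, $\eps>0$, and let $u$ be any word of length $k$. By Lemma \ref{loops}, the words $w\in W_n(u)$ with $\log\mu[w]\leq\inf_{[wu]}S_nf-n(P(f)+\eps)$ have total mass at most $e^{-n\eps}$. Almost every $x\in[u]$ returns to $[u]$ infinitely often, and $S_nf(x)=S_ng(x)$ at the return times $n$. By the Borel--Cantelli lemma and Lemma \ref{distortion}, at all large return times
\[
-\log\mu[x|n]+S_ng(x)\leq n(P(f)+\eps)+\eps\,\|x|n\|.
\]
Divide by $n$, apply the Shannon--McMillan--Breiman and Birkhoff theorems, and integrate over $\Sigma$. We obtain $E_f(\mu)\leq P(f)+\eps+\eps\int\|x_1\|\,d\mu$. The last integral is finite, so $E_f(\mu)\leq P(f)$.

For the semicontinuity, recall that $h(\mu)=\inf_{n\geq k}H_\mu(x_{n+1}\mid x_1\cdots x_n)$. For $|w|=n$ define $p(w,a)$ using the last $k$ symbols of $w$. The function $\kappa(y,z)=y\log(y/z)-y+z$ is non-negative and lower semicontinuous on $[0,\infty)^2$, with the usual conventions on the axes. By invariance,
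\begin{multline*}
H_\mu(x_{n+1}\mid x_1\cdots x_n)+\int\log p\,d\mu\\
=-\sum_{w,a}\kappa\big(\mu[wa],\mu[w]p(w,a)\big)-1+\sum_w\mu[w]\sum_ap(w,a).
\end{multline*}
The first term on the right is upper semicontinuous by Fatou's lemma. The last is the integral of a bounded continuous function. Taking the infimum over $n$ and adding $\int(f-f_0)\,d\mu$ preserves upper semicontinuity.
\end{proof}

\subsection{Hausdorff dimension}
All our lower bounds use the following standard estimate.

\begin{lema}\label{mass}
Let $\nu$ be a probability measure on $\Sigma$ carried by $X$. Let $N_m\in\N$, and let $L_m\to\infty$ with $L_{m+1}/L_m\to1$. Suppose that for $\nu$-almost every $x$,
\[
-\log|I_{x|N_m}|\sim L_m\qquad\text{and}\qquad\liminf_{m\to\infty}\frac{-\log\nu[x|N_m]}{L_m}\geq s.
\]
Then $\dim_HX\geq s$.
\end{lema}

\begin{proof}
Let $0<\eps<s$ and $r_m=e^{-(1+\eps)L_m}$. There are $m_0$ and a set $X'\subset X$ of positive measure such that $|I_{x|N_m}|\geq r_m$ and $\nu[x|N_m]\leq e^{-(s-\eps)L_m}$ for $x\in X'$ and $m\geq m_0$. Given a short interval $U$, take the largest $m$ with $|U|\leq r_m$. Then $U$ meets at most three of the intervals $I_{x|N_m}$ with $x\in X'$. Hence $\nu(X'\cap\pi^{-1}U)\leq3e^{-(s-\eps)L_m}$, while $|U|>r_{m+1}$. The mass distribution principle \cite{fa} gives $\dim_HX\geq(s-\eps)/(1+\eps)$.
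\end{proof}

\section{Variational principle for the Hausdorff dimension}\label{vp}

In this section we prove Theorem \ref{main}. Denote the right hand side of \eqref{legendre} by $\delta(\alpha)$. It is finite, because $P(0,s)\leq P(0,1)-(s-1)\log\xi$ for $s\geq1$. Adding zero potentials if necessary, we index $\Phi$ by $\N$.

\subsection{Lower bound}
We first produce measures from the pressure, and then points from the measures.

\begin{lema}\label{duality}
If $\alpha\in Z$, there are $\mu_j\in\M_c$ such that $\int\Phi\,d\mu_j\to\alpha$ and $\liminf_jh(\mu_j)/\lambda(\mu_j)\geq\delta(\alpha)$.
\end{lema}

\begin{proof}
We may assume $\delta(\alpha)>0$. Fix $0\leq s<\delta(\alpha)$, $d\in\N$ and $\eps>0$. Let $U=\prod_{i\leq d}U_i$, where $U_i$ is $(\alpha_i-\eps,\alpha_i+\eps)$, $(1/\eps,\infty)$ or $(-\infty,-1/\eps)$ according as $\alpha_i$ is finite, $+\infty$ or $-\infty$. Since $\lambda\geq\log\xi$, it is enough to show that the convex set
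\[
K=\Big\{\Big(\int\phi_1\,d\mu,\dots,\int\phi_d\,d\mu,\ h(\mu)-s\lambda(\mu)\Big):\mu\in\M_c\Big\}
\]
meets $U\times(-\eps,\infty)$.

If it does not, there are a linear form $(q,t)$ and $c\in\R$ such that the form is at most $c$ on $K$ and greater than $c$ on $U\times(-\eps,\infty)$. Clearly $t\geq0$. As $\alpha\in Z$, some point of $K$ projects into $U$, so $t\neq0$ and we may take $t=1$. Since $\langle q,\cdot\rangle$ is bounded below on $U$, the vector $q$ is compatible with $\alpha$. Furthermore
\[
P(q,s)\leq c\leq\inf_U\langle q,\cdot\rangle-\eps<\langle q,\alpha\rangle,
\]
which contradicts $s<\delta(\alpha)$.
\end{proof}

The next construction is a variant of the $w$-measures of Gelfert and Rams \cite{gr}, also used in \cite{ij,fjlr}.

\begin{lema}\label{construction}
If $\mu_j\in\M_c$, $\int\Phi\,d\mu_j\to\alpha$ and $\liminf_jh(\mu_j)/\lambda(\mu_j)\geq s$, then $b_r(\alpha)\geq s$.
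\end{lema}

\begin{proof}
Let $\mathcal F_j=\{\psi,\phi_1,\dots,\phi_j\}$. Choose increasing integers $k_j$ such that $V_{k_j+1}(f)<\infty$ for $f\in\mathcal F_j$. A \emph{block of type $j$} is the random word
\[
w=1^{k_j}y_1\cdots y_{n_j-k_j},
\]
where $y$ has law $\mu_j$. Its law $p_j$ has finite support. Put $\hat f(w)=S_{n_j}f(w\bar1)$. If $n_j$ is large enough, then for every $f\in\mathcal F_j$ and every block $w$ of type $j$,
\begin{enumerate}
\item[(a)] $|S_{n_j}f-\hat f(w)|\leq n_j/j$ on $[w1^{k_j}]$;
\item[(b)] $|\sum_wp_j(w)\hat f(w)-n_j\int f\,d\mu_j|\leq n_j/j$;
\item[(c)] $-\sum_wp_j(w)\log p_j(w)\geq n_j(h(\mu_j)-1/j)$.
\end{enumerate}
Here (a) follows from Lemma \ref{distortion}, since $\|w\|=O(n_j)$ for fixed $j$. Part (b) follows from the uniform continuity of $f$ on a full shift with finitely many symbols. Part (c) holds because the entropy of $p_j$ is at least $(n_j-k_j)h(\mu_j)$.

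Let $B_j<\infty$ bound $n_j$, the numbers $-\log p_j(w)$, and $|S_rf|$ on $[w1^{k_j}]$, for all $r\leq n_j$, all $f\in\mathcal F_j$ and all blocks $w$ of type $j$. Choose a non-decreasing sequence $j(m)\to\infty$ with $B_{j(m)}\leq m^{1/4}$ for large $m$. Let $\nu$ be the law of $x=w^1w^2\cdots$, where the $w^m$ are independent blocks of type $j(m)$. Every block of type $j$ is followed by $1^{k_j}$, and $x$ is recurrent. Put
\[
N_m=\sum_{l\leq m}n_{j(l)}\geq m,\qquad L_m=\sum_{l\leq m}n_{j(l)}\lambda(\mu_{j(l)})\geq N_m\log\xi.
\]

Independent random variables $X_m=O(m^{1/4})$ satisfy $\sum_{l\leq m}(X_l-\mathbb EX_l)=o(m)$ almost surely, by Kolmogorov's strong law. Apply this to $\hat f(w^m)$ and to $-\log p_{j(m)}(w^m)$. By (a), (b) and (c), for $\nu$-almost every $x$ and every $f\in\bigcup_j\mathcal F_j$,
\begin{align*}
S_{N_m}f(x)&=\sum_{l\leq m}n_{j(l)}\int f\,d\mu_{j(l)}+o(N_m),\\
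-\log\nu[x|N_m]&\geq\sum_{l\leq m}n_{j(l)}h(\mu_{j(l)})-o(N_m)\geq(s-o(1))L_m.
\end{align*}
The first line gives $S_{N_m}\phi_i(x)/N_m\to\alpha_i$, whether or not $\alpha_i$ is finite. An incomplete block changes both the sum and the time by $O(m^{1/4})$, so $x\in J(\alpha)$. The first line also gives $S_{N_m}\psi(x)\sim L_m$. By Lemma \ref{distortion} and \eqref{size}, $-\log|I_{x|N_m}|\sim L_m$. Finally $L_{m+1}-L_m\leq2B_{j(m+1)}=o(L_m)$ by (b). Lemma \ref{mass} completes the proof.
\end{proof}

Together, the two lemmas give $b_r(\alpha)\geq\delta(\alpha)$ for $\alpha\in Z$.

\subsection{Upper bound}

\begin{lema}\label{upper}
For every $\alpha$ we have $b_r(\alpha)\leq\delta(\alpha)$. If every $V_1(\phi_i)$ is finite, then $b(\alpha)\leq\delta(\alpha)$.
\end{lema}

\begin{proof}
Suppose that $s\geq0$, that $q$ is compatible with $\alpha$, and that $P(q,s)<c<\langle q,\alpha\rangle$. Let $f=\langle q,\Phi\rangle-s\psi$, take $k\geq0$ with $V_{k+1}(f)<\infty$, and let $t>s$. For $|u|=k$ let $X_u$ be the set of points of $J(\alpha)\cap[u]$ which return to $[u]$ infinitely often.

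Let $x\in X_u$, let $n$ be a large return time, and put $w=x|n\in W_n(u)$. Then $S_n\langle q,\Phi\rangle(x)\geq nc$. Lemma \ref{distortion} and \eqref{size}, with $(1+s)\eps C_1\leq t-s$, give
\[
\inf_{[wu]}S_nf\geq nc+s\log|I_w|-(1+s)\eps\|w\|\geq nc+t\log|I_w|.
\]
By Lemma \ref{loops}, the words $w\in W_n(u)$ with $\inf_{[wu]}S_nf\geq nc+t\log|I_w|$ satisfy
\[
\sum_w|I_w|^t\leq e^{n(P(q,s)-c)}.
\]
This is summable in $n$, and each point of $\pi(X_u)$ lies in such an interval for infinitely many $n$. Hence $\dim_HX_u\leq t$.

Every recurrent point of $J(\alpha)$ has a shift in some $X_u$, and the inverse branches are Lipschitz. Therefore $b_r(\alpha)\leq t$. If every $V_1(\phi_i)$ is finite we can take $k=0$, and then $X_u=J(\alpha)$.
\end{proof}

This proves part (1) of Theorem \ref{main} and the first case of part (3). Taking $\Phi=0$ recovers Bowen's formula $\dim_H\Lambda=\inf\{s\geq0:P(-s\psi)<0\}\geq s_\infty$.

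If $x$ is not recurrent, then $\max\{x_{n+1},\dots,x_{n+k}\}\to\infty$ for some $k$. Thus $S_n\phi(x)/n\to-\infty$ for every $\phi$ which is bounded above and tends to $-\infty$ as $x_1\to\infty$. This gives the second case of part (3). It also shows that $S_n\psi(x)/n\to\infty$. Apply Lemma \ref{upper} to the potential $\psi$ at the level $+\infty$, with $0<q<s-s_\infty$. It follows that the non-recurrent points have dimension at most $s_\infty$, which gives the third case.

\subsection{The exact formula}
We now prove part (2) of Theorem \ref{main}. Let $\alpha\in Z$ be finite and write $\delta=\delta(\alpha)$. For $(q,s)\in D$ let $E_{q,s}$ be the free energy of $\langle q,\Phi\rangle-s\psi$ given by Proposition \ref{free}. If $\mu\in\M$, $\ell\geq0$ and $L=\lambda(\mu)+\ell$, then
\begin{equation}\label{identity}
h(\mu)+\eta_\alpha(\mu,\ell)=\inf_{(q,s)\in D}\big(E_{q,s}(\mu)-\langle q,\alpha\rangle+sL\big).
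\end{equation}
If $P(q,s)<\langle q,\alpha\rangle$, this is less than $sL$, because $E_{q,s}\leq P(q,s)$. So the supremum in \eqref{exact} is at most $\delta$. Clearly also $s_*\leq\delta$.

Suppose that $\delta>s_*$, and choose $(q_0,s_0)\in D$ with $s_0<\delta$. The measures of Lemma \ref{duality} satisfy
\[
(\delta-s_0-o(1))\lambda(\mu_j)\leq h(\mu_j)-s_0\lambda(\mu_j)\leq P(q_0,s_0)-\langle q_0,\alpha\rangle+o(1),
\]
so their Lyapunov exponents are bounded. Along a subsequence, $\lambda(\mu_j)\to L$ and $\mu_j\to\mu\in\M$, with $\ell:=L-\lambda(\mu)\geq0$. By Proposition \ref{free}, for every $(q,s)\in D$,
\begin{equation}\label{support}
P(q,s)\geq E_{q,s}(\mu)\geq\limsup_jE_{q,s}(\mu_j)\geq\langle q,\alpha\rangle+(\delta-s)L.
\end{equation}
By \eqref{identity}, $h(\mu)+\eta_\alpha(\mu,\ell)\geq\delta L$. Thus $(\mu,\ell)$ attains the value $\delta$, and Theorem \ref{main} is proved.

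\begin{rem}\label{outside}
Let $\alpha\notin Z$ be finite. Separation gives $q'$ with $\sup_{\mu\in\M_c}\int\langle q',\Phi-\alpha\rangle\,d\mu<0$. Hence $P(q+tq',s)-\langle q+tq',\alpha\rangle\to-\infty$ as $t\to\infty$, for each $(q,s)\in D$. It follows that $\eta_\alpha\equiv-\infty$ and $b_r(\alpha)\leq s_*$.

Under the usual distortion hypotheses more is true. Suppose that for each $i$ there is $k$ with $V_{n+k}(S_n\phi_i)=o(n)$. Closing the orbit of a recurrent point of $J(\alpha)$ at its returns to long cylinders gives periodic measures whose integrals tend to $\alpha$. So $J(\alpha)$ has no recurrent points if $\alpha\notin Z$, and it is empty if one can take $k=0$. In particular, for $\phi\in\mathcal R$ our $\alpha_M$ coincides with that of \cite{ij}.
\end{rem}

\subsection{When the correction term is not needed}

\begin{proof}[Proof of Theorem \ref{single}, parts (1) and (2)]
If $\mu\in\M$, $\int\phi\,d\mu=\alpha$ and $P(q,s)<q\alpha$, then $h(\mu)<s\lambda(\mu)$ by Proposition \ref{free}. Thus $F(\alpha)\leq\delta(\alpha)$ for every finite $\alpha$.

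Let $\alpha_m<\alpha<\alpha_M$ and fix $\nu_\pm\in\M_c$ with $\int\phi\,d\nu_-<\alpha<\int\phi\,d\nu_+$. With $\mu_j$ as in Lemma \ref{duality}, there are $p_j\to0$ and a choice of signs such that $(1-p_j)\mu_j+p_j\nu_\pm$ has integral exactly $\alpha$. The ratio $h/\lambda$ of these measures still has lower limit at least $\delta(\alpha)$. This proves (1).

For (2) we may assume that $\alpha=\alpha_M<\infty$ and $\delta(\alpha)>s_*$. Let $(\mu,\ell)$ attain the supremum in \eqref{exact}. For $q>0$ we have $P(q,1)\leq P(0,1)+q\alpha$. Hence $(q,1)\in D$ and
\[
\eta_\alpha(\mu,\ell)-\ell\leq q\Big(\int\phi\,d\mu-\alpha\Big)\leq P(0,1)-h(\mu)+\lambda(\mu).
\]
Letting $q\to\infty$ gives $\int\phi\,d\mu=\alpha$. Now choose $(q_0,s_0)\in D$ with $s_0<\delta(\alpha)$. Then $\eta_\alpha(\mu,\ell)\leq s_0\ell\leq\delta(\alpha)\ell$, and so $h(\mu)\geq\delta(\alpha)\lambda(\mu)$.
\end{proof}

Write $\phi=o(\psi)$ if $|\phi|-\eps\psi$ is bounded above for every $\eps>0$. The formula of \cite[Theorem 1.2]{fjlr} extends to these potentials and no further.

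\begin{coro}\label{small}
If $\phi_i\in\V$ and $\phi_i=o(\psi)$ for all $i$, then $b(\alpha)=\max\{s_\infty,F(\alpha)\}$ for every finite $\alpha\in Z$.

Conversely, suppose that $s_\infty<\dim_H\Lambda$. Let $\phi$ be continuous, with $V_1(\phi)<\infty$, and not $o(\psi)$. Then this formula fails at some finite $\alpha\in Z$ for the family consisting of $\phi$ and the indicator functions of all cylinders.
\end{coro}

\begin{proof}
In the first case $\{s>s_\infty\}\subset D\subset\{s\geq s_\infty\}$. So $s_*=s_\infty$, and $\eta_\alpha(\mu,\ell)$ is $s_\infty\ell$ if $\int\Phi\,d\mu=\alpha$ and $-\infty$ otherwise. Apply parts (2) and (3) of Theorem \ref{main}.

In the second case, changing the sign of $\phi$ if necessary, there are $\eps>0$ and $a_j\to\infty$ with $\phi(\bar a_j)\geq\eps\psi(\bar a_j)$. By Bowen's formula there is $\mu\in\M_c$ with $h(\mu)>s_\infty\lambda(\mu)$. For $v>0$, mix $\mu$ with the point mass at $\bar a_j$, giving the latter the weight $v/\phi(\bar a_j)\to0$. The integrals converge to a level $\alpha$ which prescribes the cylinder masses of $\mu$ and the value $\int\phi\,d\mu+v$. No measure has these integrals, so $F(\alpha)=0$. But Lemma \ref{construction} gives $b(\alpha)\geq h(\mu)/(\lambda(\mu)+v/\eps)$, which exceeds $s_\infty$ for small $v$.
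\end{proof}

\section{Regularity of the multifractal spectrum}\label{reg}

Here we prove Theorem \ref{regularity}. Throughout the section there is one potential, and $b_r=\delta$ on $(\alpha_m,\alpha_M)$. Being a supremum of affine functions, $P(q,s)$ is convex and lower semicontinuous.

\subsection{Differentiability}
For $\alpha_m<\alpha<\alpha_M$ let $Q(\alpha)=\{q\in\R:P(q,\delta(\alpha))\leq q\alpha\}$. Testing the pressure on two measures with integrals on either side of $\alpha$ gives $P(q,s)-q\alpha\geq c|q|-C$ for $0\leq s\leq2$, with $c>0$ and $C$ locally uniform in $\alpha$. Together with lower semicontinuity, this shows that $Q(\alpha)$ is non-empty and locally uniformly bounded.

Let $\mathcal L(\alpha)$ be the set of $L\geq\log\xi$ such that $P(q,s)\geq q\alpha+(\delta(\alpha)-s)L$ for all $(q,s)$. By \eqref{support} it is non-empty when $\delta(\alpha)>s_*$. If $L\in\mathcal L(\alpha)$ and $q'\in Q(\alpha')$, then
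\begin{equation}\label{key}
(\delta(\alpha)-\delta(\alpha'))L\leq q'(\alpha'-\alpha).
\end{equation}
If $\delta(\alpha)>\delta(\alpha')$, then $\delta(\alpha)>s_*$, so \eqref{key} gives $\delta(\alpha)-\delta(\alpha')\leq|q'||\alpha-\alpha'|/\log\xi$. Hence $\delta$ is locally Lipschitz.

If $\alpha'<\alpha<\alpha''$, then $q\alpha\leq\max\{q\alpha',q\alpha''\}$ for all $q$, and so $\delta(\alpha)\geq\min\{\delta(\alpha'),\delta(\alpha'')\}$. Therefore $U=\{\delta>s_*\}$ is an open interval, possibly empty, and $\delta$ is constant outside it. For $\alpha<\alpha'$ in $U$ take any $q\in Q(\alpha)$, $L\in\mathcal L(\alpha)$, $q'\in Q(\alpha')$ and $L'\in\mathcal L(\alpha')$. Using \eqref{key} in both directions,
\begin{equation}\label{sandwich}
\frac q{L'}\leq\frac{\delta(\alpha)-\delta(\alpha')}{\alpha'-\alpha}\leq\frac{q'}L.
\end{equation}
In particular $qL\leq q'L'$. So the product sets $Q(\alpha)\mathcal L(\alpha)$ are ordered, and all but countably many of them are single points. Choose $q(\alpha)\in Q(\alpha)$ and $L(\alpha)\in\mathcal L(\alpha)$. The function $q(\alpha)L(\alpha)$ is monotone, so it is continuous outside a countable set.

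Let $\alpha\in U$ avoid both countable sets. Then $Q(\alpha)$ is a single point. By local boundedness, the continuity of $\delta$ and the lower semicontinuity of $P$, we have $q(\alpha')\to q(\alpha)$ as $\alpha'\to\alpha$. If $q(\alpha)\neq0$, it follows that $L(\alpha')\to L(\alpha)$, and both bounds in \eqref{sandwich} tend to $q(\alpha)/L(\alpha)$. If $q(\alpha)=0$, both tend to $0$. The same holds for $\alpha'<\alpha$. Thus $\delta'(\alpha)=-q(\alpha)/L(\alpha)$, and part (1) is proved.

\subsection{A dense set of phase transitions}
Let $T$ be the Gauss map. We shall prescribe part of the boundary of $D$, and arrange that the infimum in \eqref{legendre} is reached there.

Let $Y=[1/8,1/4]$, let $(r_j)_{j\geq1}$ enumerate the rationals in its interior, and put
\[
g(s)=\tfrac13-s+\sum_{j\geq1}2^{-j}\max\{r_j-s,0\}.
\]
This function is convex, has slopes in $[-2,-1]$, vanishes at $1/3$, and satisfies $1/12\leq g\leq1/3$ on $Y$. Choose a supporting line $s\mapsto(\theta_j-2s)/c_j$ at each $r_j$. Then $1\leq c_j\leq2$ and $1/4\leq\theta_j\leq2/3$, and $g$ is the supremum of these lines on $Y$.

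Fix a small $\eps>0$. The sets
\[
A_j=\big\{2^j\big(2\lfloor(n\log^3n)^{1/\theta_j}\rfloor+1\big):n\geq n_j\big\}
\]
are pairwise disjoint. If $n_j$ is large, then
\[
\sum_{a\in A_j}(1+\log a)a^{-\theta_j}\leq2^{-j}\eps,\qquad\sum_{a\in A_j}a^{-\theta}=\infty\quad\text{for }\theta<\theta_j.
\]
Define $\phi(a)=-c_j\log a$ on $A_j$ and $\phi(a)=-c_0\log a$ elsewhere, with $c_0\geq1$ large. We regard $\phi$ as a function of $x_1$. The potential in the theorem will be $\phi-1$, whose spectrum is a translate of that of $\phi$. Since $V_1(\phi)=0$, we have $b=b_r$.

If $s\in Y$ and $q<g(s)$, then $qc_j+2s<\theta_j$ for some $j$, so $P(q,s)=\infty$. On the convex set $\Omega=\{(q,s):s\in Y,\ q\geq g(s)\}$ we have
\begin{equation}\label{tail}
\sum_{a\geq2}(1+q|\phi(a)|)\,e^{q\phi(a)}a^{-2s}\leq2\eps.
\end{equation}
Indeed, the terms decrease with $q$, so we may take $q=g(s)$. Then $qc_j\leq1$ and $qc_j+2s\geq\theta_j$, so the sets $A_j$ contribute at most $\eps$ in total. The other digits contribute at most $\eps$ if $c_0$ is large.

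\begin{lema}\label{boundary}
If $\eps$ is small, then $P$ is finite and Lipschitz on $\Omega$, and there is $\kappa>0$ such that
\[
\frac{P(q',s)}{q'}\geq\frac{P(q,s)}q+\kappa\Big(\frac1q-\frac1{q'}\Big)\qquad\text{for }s\in Y,\ q'\geq q\geq g(s).
\]
\end{lema}

\begin{proof}
By the variational principle for finite alphabets, $P=\lim_K\lim_nP_{n,K}$, where
\[
P_{n,K}(q,s)=\frac1n\log\sum_{w\in\{1,\dots,K\}^n}e^{q\sum_i\phi(w_i)}|I_w|^s.
\]
The bounded distortion of the Gauss map gives an absolute constant $C\geq1$ with $|I_{vav'}|\leq Ca^{-2}|I_{v1v'}|$ for all words $v,v'$. Note that $\phi(1)=0$. Replacing the digits by $1$ one at a time and using \eqref{tail}, we get $P_{n,K}\leq-s\log\xi+2C\eps$ on $\Omega$ for $n\geq n_0$.

Choose $w$ with probability proportional to its summand. For the same reason, the event $w_i=a$ has probability at most $Ce^{q\phi(a)}a^{-2s}$. The partial derivatives of $nP_{n,K}$ are the expectations of $\sum_i\phi(w_i)$ and of $\log|I_w|$. Now $-\log|I_w|\leq2\sum_i\log(2w_i)$, and $\log a\leq12q|\phi(a)|$ on $\Omega$. So \eqref{tail} gives
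\[
q\,|\partial_qP_{n,K}|\leq2C\eps,\qquad|\partial_sP_{n,K}|\leq2\log2+48C\eps.
\]
It follows that $\partial_q(P_{n,K}/q)\geq\kappa/q^2$, where $\kappa=\frac18\log\xi-4C\eps$ is positive for small $\eps$. Integrate these bounds and pass to the limit.
\end{proof}

For $s\in Y$ let $\rho(s)=P(g(s),s)/g(s)$. By Lemma \ref{boundary}, $\rho$ is Lipschitz, and $P(q,s)<q\alpha$ for some $q$ if and only if $\rho(s)<\alpha$. If $s<s'$ in $Y$, then $g(s)\geq g(s')$, so
\[
\rho(s')\leq\frac{P(g(s),s')}{g(s)}\leq\rho(s)-3(s'-s)\log\xi.
\]
Thus $\rho$ is decreasing and bi-Lipschitz. It takes values in $(-\infty,0)=(\alpha_m,\alpha_M)$. Since $P$ decreases in $s$, formula \eqref{legendre} shows that $b(\rho(s))=s$ in the interior of $Y$. It remains to prove that $\rho$ is not differentiable at any $r=r_j$.

For small $t>0$ put $q_\pm=g(r\pm t)$ and $\bar q=(q_++q_-)/2$. Then $\bar q\geq g(r)+2^{-j-1}t$. By the convexity of $P$ and Lemma \ref{boundary},
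\[
q_+\rho(r+t)+q_-\rho(r-t)\geq2P(\bar q,r)\geq2\bar q\rho(r)+2\kappa\,\frac{\bar q-g(r)}{g(r)}\geq2\bar q\rho(r)+2^{-j}\kappa t.
\]
If $\rho$ were differentiable at $r$, the left hand side would be $2\bar q\rho(r)+o(t)$, because $q_+-q_-=O(t)$. This contradiction completes the proof of Theorem \ref{regularity}.

\section{Examples}\label{examples}

We start with a computation in which the correction term is positive.

\begin{eje}[Generic points with a given Lyapunov exponent]
Let $\nu\in\M$ and $\beta\geq\lambda(\nu)$. Let $\Phi$ consist of $\psi$ and the indicator functions of all cylinders, and let $\alpha$ prescribe the values $\beta$ and $\nu[w]$. If $q_0$ is the coefficient of $\psi$, then $D$ lies between $\{s-q_0>s_\infty\}$ and $\{s-q_0\geq s_\infty\}$. So $s_*=0$, and $\eta_\alpha(\mu,\ell)$ is finite only when $\mu=\nu$ and $\ell=\beta-\lambda(\nu)$. In that case it equals $s_\infty\ell$. By Remark \ref{outside} we have $\alpha\in Z$, and Theorem \ref{main} gives
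\[
b(\alpha)=\frac{h(\nu)+s_\infty(\beta-\lambda(\nu))}{\beta}.
\]
For the Gauss measure, $h=\lambda=\pi^2/(6\log2)$ and $s_\infty=1/2$. This is the formula stated in the introduction.
\end{eje}

The other two examples show that our hypotheses cannot be removed. In both, $T$ is the Gauss map.

\begin{eje}[Non-recurrent points matter when $V_1=\infty$]
Let $m(x)=\lfloor\log_2x_1\rfloor$. The potential $-m$ has $Z=[-\infty,0]$ and $s_*=0$, and its only measure with integral $0$ is the point mass at $\bar1$. So its spectrum vanishes at $0$. By \eqref{legendre} the spectrum is upper semicontinuous, and we can fix $\alpha<0$ at which it is less than $1/4$. Put
\[
\phi=-m+\gamma\circ\sigma-\gamma,\qquad\gamma=\tfrac12m(m-1)+\alpha m.
\]
Then $V_2(\phi)=0$, and $\phi$ has the same integrals as $-m$. Hence $\alpha$ is an interior level and $F(\alpha)<1/4$.

On the other hand, $\phi$ is identically $\alpha$ along the orbit of any point of
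\[
X=\{x:2^n\leq x_n<2^{n+1}\text{ for all }n\}.
\]
For the uniform product measure $\nu$ on $X$ we have $-\log\nu[x|n]\sim\frac12n^2\log2$ and $-\log|I_{x|n}|\sim n^2\log2$. Lemma \ref{mass} gives $b(\alpha)\geq1/2$. Thus $\phi$ and $-m$ have different spectra, and on $\V$ no formula for $b$ can depend only on the integrals of the potential.
\end{eje}

\begin{eje}[Continuity is not enough]
By Bowen's formula and ergodic decomposition, there is an ergodic $\nu\in\M_c$ with $h(\nu)/\lambda(\nu)>9/10$. Every $\mu\in\M$ satisfies $h(\mu)\leq\frac35\lambda(\mu)+P(-\frac35\psi)$, where the pressure is finite, and $\lambda(\mu)\geq2\int\log x_1\,d\mu$. So there is $M>1$ such that $h(\mu)/\lambda(\mu)\leq2/3$ whenever $\int\log x_1\,d\mu\geq M-1$. Choose $k_0$ larger than all the digits used by $\nu$, with $4M\sum_{k\geq k_0}k^{-3}\leq1$.

For $k\geq k_0$ put $N_k=k^4-k^2+1$. Let $B_k$ be the set of $x$ such that $x_{j^2-k^2+1}=j$ for $k\leq j\leq k^2$, while all other digits among the first $N_k$ are less than $k_0$. It is a finite union of cylinders contained in $[k]$. Define
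\[
\chi=2M\sum_{k\geq k_0}k\,\mathbf 1_{B_k},\qquad\phi=-1-\log x_1-\chi.
\]
Then $\phi$ is locally constant and negative, it tends to $-\infty$ as $x_1\to\infty$, and $Z=[-\infty,-1]$. On $B_k$ the digit $k^2$ first occurs at position $N_k$. Hence the sets $\sigma^{-p}B_k$, $0\leq p<N_k$, are disjoint. Every invariant measure therefore has $\mu(B_k)\leq1/N_k\leq2k^{-4}$ and $\int\chi\,d\mu\leq1$.

Let $\alpha=-1-M-\int\log x_1\,d\nu$, an interior level. If $\int\phi\,d\mu=\alpha$, then $\int\log x_1\,d\mu\geq M-1$. So $F(\alpha)\leq2/3$.

Now take a $\nu$-typical sequence $y$. Form $x$ by placing the digit $k$ at position $k^2$ for each $k\geq k_0$, and filling the other positions with the digits of $y$ in order. The point $x$ is recurrent. The value $\chi(\sigma^{n-1}x)$ is $2Mk$ if $n=k^2$ with $k\geq k_0$, and $0$ otherwise. Thus $S_n\chi(x)/n\to M$. Up to time $n$, the inserted digits change $\sum_i\log x_i$ and $\log|I_{x|n}|$ by only $O(\sqrt n\log n)$. Hence $x\in J(\alpha)$. Lemma \ref{mass}, applied to the image of $\nu$ with $L_n=n\lambda(\nu)$, gives $b_r(\alpha)>9/10>F(\alpha)$.
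\end{eje}

\section{Hausdorff dimension of the extreme level sets}\label{extreme}

Infinite coordinates affect the dimension only through a critical exponent. Given $\alpha\in Z$, let $\Phi'$ and $\alpha'$ be obtained by deleting the infinite coordinates. Let $b_r'$ be the recurrent spectrum of $\Phi'$, understood as $\dim_H\Lambda$ if $\Phi'$ is empty. Put
\[
s(\alpha):=\inf\{s\geq0:(q,s)\in D\text{ for some compatible $q$ with }\langle q,\alpha\rangle=+\infty\}.
\]

\begin{teo}\label{infinite}
For every $\alpha\in Z$ we have $b_r(\alpha)=\min\{b_r'(\alpha'),s(\alpha)\}$.
\end{teo}

\begin{proof}
Split the compatible vectors in \eqref{legendre} into two classes. Those which vanish on the infinite coordinates give $b_r'(\alpha')$, by \eqref{legendre} for $\Phi'$ or by Bowen's formula. The others have $\langle q,\alpha\rangle=+\infty$, and for them the inequality in \eqref{legendre} just says that $(q,s)\in D$.
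\end{proof}

Since $b_r'(\alpha')$ is given by \eqref{exact}, we have an exact formula on all of $Z$. For one potential, Theorem \ref{infinite} is part (3) of Theorem \ref{single}.

The last assertion of Theorem \ref{single} follows from Theorem \ref{main}(3), except when $\phi$ is bounded above and $\alpha=-\infty$. In that case $q\phi$ is bounded below for $q<0$, so $s_-\geq s_\infty$. Hence $b_r(-\infty)\geq s_\infty$, and Theorem \ref{main}(3) applies again. In particular, for $\phi\in\mathcal R$ the dimension of $J(-\infty)$, which \cite[Theorem 7.1]{ij} expresses as $\lim_{\alpha\to-\infty}F(\alpha)$, equals $\min\{\dim_H\Lambda,s_-\}$.

\end{document}
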